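\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\qIR}{q_{\rm IR}}
\newcommand{\qUV}{q_{\rm UV}}

\title{Renormalization on the fuzzy sphere at large radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the quartic scalar theory on the fuzzy sphere is renormalized by tuning one parameter, in the limit $1\ll\lambda\ll N$ that removes both the UV cutoff and the finite volume. The parameter is $t=\mu^2/\lambda+6\log N-4\log\lambda-2\gamma_E$. For every real $t$, the free energy with local sources for the Berezin symbol has a limit that depends on the bare parameters only through $t$. For large $t$, the Berezin symbol and its 2-point and 4-point functions converge to those of a non-Gaussian, Euclidean invariant theory on the plane. Its 2-point function is logarithmic at short distances, while UV/IR mixing makes its propagator vanish as $2\pi/\log(1/|p|)$ at small momentum.
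\end{abstract}

\section{Introduction}

Field theories on noncommutative spaces are hard to renormalize, because nonplanar loops turn short-distance divergences into long-distance singularities \cite{MVS}. The fuzzy sphere is a convenient setting for this UV/IR mixing, since a scalar field on it is a finite Hermitian matrix.

Chu, Madore and Steinacker \cite{CMS} found that the one-loop self-energy on the fuzzy sphere keeps a finite nonlocal term in the commutative limit. Dolan, O'Connor and Pre\v snajder \cite{DOP} showed that in perturbation theory this anomaly comes only from tadpoles.

Beyond perturbation theory, Hatakeyama and Tsuchiya \cite{HT} and Hatakeyama, Tsuchiya and Yamashiro \cite{HTY} used Monte Carlo simulation to match the 2-point and 4-point functions of the Berezin symbol at different matrix sizes. They proposed that the theory is universal up to the tuning of one parameter. In \cite{HTY} this was extended to the phase boundary, where the 2-point function was fitted at short distances by a power law with exponent $0.149(2)$. The rigorous constructions for two-dimensional noncommutative scalar fields that we know of \cite{Wang,SWW} concern the Moyal plane with a harmonic potential, which breaks translation invariance and removes the mixing.

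In this paper we prove one-parameter universality when the radius grows with the matrix size and the noncommutativity length tends to zero. The tuning is explicit, no wave function renormalization is needed, and the convergence holds along the full sequence. For the free energy with sources, the result holds at every value of the tuned parameter, and so also on any phase boundary of the limiting theory. Deep enough in the disordered phase we prove convergence of the correlation functions and find their exact long-distance law.

The main difficulty is that the anomaly becomes an interaction decaying as $|x|^{-2}$, which is neither summable nor ferromagnetic. We control the UV cutoff by the variational method of Barashkov and Gubinelli \cite{BG}, and the volume by a form of the conditioning inequality of Guerra, Rosen and Simon \cite{GRS}. For the disordered phase we extend the bounds of Bauerschmidt and Dagallier \cite{BD} for the ferromagnetic $\varphi^4$ model, and combine them with a block version of Helffer's criterion \cite{Helffer}.

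Section 2 defines the model and the limit. Section 3 states the results and proves universality. Section 4 treats the disordered phase, and section 5 discusses what remains open. The appendix contains the estimates on the Berezin symbol and the nonplanar tadpole.

\section{Scalar field theory on the fuzzy sphere}

We consider the model of \cite{HT,HTY},
\begin{equation}
S=\frac1N\,{\rm Tr}\Big(-\frac12[L_i,\Phi]^2+\frac{\mu^2}{2}\Phi^2+\frac\lambda4\Phi^4\Big),
\label{action}
\end{equation}
where $\Phi$ is a Hermitian $N\times N$ matrix and the $L_i$ generate the irreducible $N$-dimensional representation of $SU(2)$. On a sphere of radius $R$ the dimensionful coupling is $\lambda/R^2$. We choose the unit of length so that it equals $1$. The sphere then has area $4\pi\lambda$, and the noncommutativity length is $\sqrt{\lambda/N}$. We take the limit
\begin{equation}
\lambda\to\infty,\qquad \frac\lambda N\to0,\qquad
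\frac{\mu^2}{\lambda}+6\log N-4\log\lambda-2\gamma_E\to t\in\R,
\label{limit}
\end{equation}
where $\gamma_E$ is Euler's constant. Constants $C$ are uniform along the sequence.

Let $\tau$ denote $N^{-1}{\rm Tr}$ on matrices and the normalized integral on functions. Put $(A,B)=\tau(AB)$ and $\|A\|_r=(\tau|A|^r)^{1/r}$. The operator $P^2=\lambda^{-1}[L_i,[L_i,\cdot\,]]$ has eigenvalues $p^2=l(l+1)/\lambda$, and we set $\|A\|_{H^s}=\|(1+P^2)^{s/2}A\|_2$.

Let $X$ be the Gaussian matrix with weight $\exp(-\frac\lambda2\|X\|_{H^1}^2)$. Its planar and nonplanar tadpoles are
\[
\E X^2=c=\frac1\lambda\sum_{\rm modes}\frac1{1+p^2},\qquad \E\,XAX=I(A),
\]
where $I$ is a function of $P$. The Wick ordering of a polynomial $U$ is $\wick{U}(A)=\E\,U(A+iX)$. In particular,
\[
\wick{\tau\Phi^4}=\tau\Phi^4-4c\,\tau\Phi^2-2(\Phi,I\Phi)+{\rm const}.
\]
The measure $e^{-S}d\Phi$ is therefore proportional to $e^{-\lambda V}$ times the law of $X$, with
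\begin{equation}
V=\tfrac14\,\wick{\tau\Phi^4}+\tfrac12\,\wick{(\Phi,q\Phi)},\qquad q=\mu^2/\lambda-1+2c+I.
\label{V}
\end{equation}
The following lemma is proved in the appendix.

\begin{lemma}\label{lem:q}
In the limit \eqref{limit}:
\begin{enumerate}
\item[(Q1)] $q+\log(p^2+\lambda^{-1})$ is at least $-C$ for all $p$, and at most $C$ for $p\le N/\lambda$.
\item[(Q2)] $q\to q_\infty:=t-1-\log p^2$ uniformly on compact subsets of $(0,\infty)$.
\item[(Q3)] $\lambda^{-1}\sum_{p\ge K}q^2(1+p^2)^{-2}\le C/(1+K)$ for $K\ge0$, the sum being over modes.
\item[(Q4)] If the loop and external momenta are bounded by a fixed $K$, the difference between the planar and nonplanar tadpoles tends to zero uniformly.
\end{enumerate}
\end{lemma}

We compare \eqref{action} with a commutative theory on a square torus of area $4\pi\lambda$. Its fields are real trigonometric polynomials with $|p|\le\Lambda$, and $P^2=-\nabla^2$. Its interaction is \eqref{V} with $q=t-1-\log(p^2+\lambda^{-1})$. Here Lemma \ref{lem:q} holds trivially, with no restriction on $p$ in (Q1). An \emph{admissible sequence} is either a sequence of matrix models obeying \eqref{limit} or a sequence of tori with $\lambda,\Lambda\to\infty$.

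In both cases we have three linear maps, described in the appendix. They commute with $P$ and are contractions in $L^2$ and $L^4$.
\begin{itemize}
\item The smoothing $J_K$, for $K\ge1$, is an average over isometries whose mean displacement is $O(1/K)$. It vanishes on $p>K$, and $|1-J_K|\le Cp/K$.
\item The symbol $\sigma$ maps fields to functions. On the sphere it is the Berezin symbol $\varphi(\Omega)=\langle\Omega|\Phi|\Omega\rangle$, where $|\Omega\rangle$ is the Bloch coherent state. On the torus it is the inclusion.
\item The quantization $\cQ$ maps functions to fields. On the sphere $\cQ=\sigma^*$, and on the torus $\cQ=J_\Lambda$.
\end{itemize}
Along an admissible sequence, $\sigma$ and $\cQ$ become isometric on modes of bounded momentum, and
\begin{equation}
\|\psi-\sigma\cQ\psi\|_4\le o(1)\,\|\nabla\psi\|_4.
\label{berezin}
\end{equation}

\section{Correlation functions}

\subsection{Definition of correlation functions and results}

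A frame $e$ is a point together with an oriented orthonormal basis of its tangent plane. For $\varphi=\sigma\Phi$ and $f\in C_c^\infty(\R^2)$, let
\[
\varphi_e(f)=\int f(x)\,\varphi(\exp_e x)\,d^2x .
\]
We write $\varphi(f)$ for this variable with $e$ uniformly random. On the sphere its law is the same for every fixed $e$.

The source term and the free energy are
\begin{equation}
F(\Phi)=\int de\,\cos\varphi_e(f),\qquad
\cF(s)=-\frac1\lambda\log\E\,e^{-\lambda(V+sF)(X)},
\end{equation}
where $de$ is the uniform probability measure. The function $\cF$ is concave. By the symmetry $\Phi\to-\Phi$, its derivative at $s=0$ is $\langle e^{i\varphi(f)}\rangle$, which generates the correlation functions.

Write $\varphi=(1+P^2)(1+P^2)^{-1}\varphi$, move the first factor onto $f$, and apply the Cauchy--Schwarz inequality on the support of $f$. Averaging over $e$ gives $\int de\,\varphi_e(f)^2\le C\|\Phi\|_{H^{-1}}^2$. Hence
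\begin{equation}
|F(A)-F(B)|\le C\|A-B\|_{H^{-1}}.
\label{lip}
\end{equation}

\begin{theorem}\label{thm:all}
Let $t$ be any real number.
\begin{enumerate}
\item[(a)] For all $s$ and $f$, $\cF(s)$ converges to a limit $\cF_\infty(t,s,f)$, which is the same for all admissible sequences.
\item[(b)] The function $\langle\varphi(x)\varphi(y)\rangle$ differs from the 2-point function of $\sigma X$ by at most $C$, uniformly in $x,y$. Hence each of its limit points is $2K_0(|x-y|)$ plus a bounded function, where $K_0$ is the modified Bessel function.
\item[(c)] Suppose that $\cF_\infty$ is differentiable at $s=0$ for every $f$. Then $\varphi$ converges in law to a Euclidean invariant random distribution on $\R^2$, which depends only on $t$. The correlation functions $\langle\varphi(f_1)\cdots\varphi(f_k)\rangle$ with $k\le4$ converge to those of the limit.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:dis}
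There is an absolute constant $t_0$ such that the hypothesis of Theorem \ref{thm:all}(c) holds for all $t\ge t_0$. The limit is not Gaussian. The Fourier transform $\hat G$ of its 2-point function satisfies, almost everywhere,
\begin{equation}
\frac{4\pi}{p^2-\log p^2+C_t}\le\hat G(p)\le\frac{4\pi}{\log(1+p^{-2})+t/16}.
\label{prop}
\end{equation}
In particular, $\hat G(p)\sim2\pi/\log(1/|p|)$ as $p\to0$, with a coefficient independent of $t$.
\end{theorem}

\subsection{Removing the UV cutoff}

For $j\ge0$, let $X_j$ be the part of $X$ with $p\le2^j$, and put $X_{-1}=0$. Let $V_j$ be \eqref{V} Wick ordered with respect to $X_j$.

Realize $X$ as the endpoint of a Brownian motion that builds the shell $X_j-X_{j-1}$ during the time interval $[j,j+1]$. A \emph{drift} is an adapted, absolutely continuous process whose velocity lies in the shell being built. We write $v$ for its endpoint, and define its cost by
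\[
\cC(v)=\tfrac12\E\int\|\dot v\|_{H^1}^2\ \ge\ \tfrac12\E\|v\|_{H^1}^2.
\]
We use two known facts \cite{Lehec}. The relative entropy of $X+v$ with respect to $X$ is at most $\lambda\,\cC(v)$. For F\"ollmer's drift, $X+v$ has the Gibbs law and equality holds. Together with the Gibbs variational principle they give
\begin{equation}
\cF(s)=\min_v\big[\E(V+sF)(X+v)+\cC(v)\big].
\label{BD}
\end{equation}
From now on $v$ is F\"ollmer's drift. The law of $(X,v)$ is invariant under the isometries and under a change of sign. Put
\[
v_j=J_{2^j}v,\qquad \Phi_j=X_j+v_j,\qquad\varphi_j=\sigma\Phi_j,
\]
and let $H_j$ be the relative entropy of $\Phi_j$ with respect to $X_j$.

\begin{lemma}\label{lem:uv}
With $q_\pm=\max(\pm q,0)$, we have
\begin{gather}
\cC(v)+\E\|v\|_4^4+\E(v,q_+v)\le C,\label{apriori}\\
\cF(s)\ge\lambda^{-1}H_j+\E(V_j+sF)(\Phi_j)-C2^{-j/4}.\label{uv}
\end{gather}
\end{lemma}

\begin{proof}
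Let $\cE=1+\cC(v)+\E\|v\|_4^4$. In this proof, $L^r$ norms are taken with respect to $\E\tau$. Set
\[
R_j(w)=\tfrac14\E\big[\tau(\zeta_j+w)^4-\tau w^4\big],\qquad\zeta_j=X_j+iX_j',
\]
where $X'$ is an independent copy of $X$. The matrix Khintchine inequality $\E\tau X_j^8\le105\,\tau(\E X_j^2)^4$ \cite{Buchholz} gives $\|\zeta_j\|_8\le C\sqrt{j+1}$.

The matrix $v_j$ is determined before the next shell is built. Hence $R_{j+1}(v_j)=R_j(v_j)$. The increment $d=v_{j+1}-v_j$ satisfies
\[
\|d\|_{8/3}\le\|d\|_2^{1/2}\|d\|_4^{1/2}\le C2^{-j/2}\cE^{3/8}.
\]
Each term of $R_{j+1}(v_{j+1})-R_{j+1}(v_j)$ contains one factor $d$, a number $k\in\{1,2,3\}$ of factors $\zeta_{j+1}$, and $3-k$ factors $v_j$ or $v_{j+1}$. H\"older's inequality with the exponents $8/3$, $8$ and $4$ applies in any order of the factors, and gives
\begin{equation}
|R_{j+1}(v_{j+1})-R_j(v_j)|\le C(j+1)^{3/2}2^{-j/2}\cE^{7/8}.
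\label{tele}
\end{equation}
Also $|R_0(v_0)|\le C\cE^{3/4}$.

The quadratic part of $\E V(X+v)$ is $\E(X,qv)+\frac12\E(v,qv)$. By (Q3), $|\E(X,qv)|\le C\cE^{1/2}$. By (Q1), $q_-\le C+p^2/2$. Summing \eqref{tele}, we obtain
\[
\cF(s)\ge\tfrac14\E\|v\|_4^4+\tfrac12\cC(v)+\tfrac12\E(v,q_+v)-C\cE^{7/8}.
\]
The zero drift gives $\cF(s)\le|s|$, so \eqref{apriori} follows.

To prove \eqref{uv}, replace $(X,v)$ by $(X_j,v_j)$ in \eqref{BD}, and write $J=J_{2^j}$. Neither $\cC$ nor $\|v\|_4$ increases, and $H_j\le\lambda\,\cC(v_j)$. By \eqref{tele}, the other quartic terms change by $O(2^{-j/4})$. Splitting the modes at $p=2^{j/2}$ and using (Q3) gives $|\E(X,q(1-J)v)|\le C2^{-j/4}$. Since $q_-\le C(1+p)$, we have $\E(v,q(1-J^2)v)\ge-C2^{-j}$. Finally, the source term changes by $O(2^{-j})$, by \eqref{lip}.
\end{proof}

Theorem \ref{thm:all}(b) follows by taking $s=0$. The spectral weights of $X+v$ and of $X$ differ in total by at most
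\begin{equation}
2\big(\E\|X\|_{H^{-1}}^2\,\E\|v\|_{H^1}^2\big)^{1/2}+\E\|v\|_2^2\le C,
\label{weights}
\end{equation}
and Legendre polynomials and plane waves are bounded by $1$. The free 2-point function tends to $\pi^{-1}\int e^{ipx}(1+p^2)^{-1}d^2p=2K_0(|x|)$.

\subsection{Tuning $t$}

The next lemma compares two theories with the same $t$. It also controls the quantity
\[
D_j=\lim_{A\to\infty}\limsup\,\E\,\tau(\varphi_j^4-A^4)_+\ \ge0,
\]
which measures how much of the fourth moment escapes to large fields.

\begin{lemma}\label{lem:transfer}
Take two admissible sequences with the same $t$, and mark the second by primes. If $\cF(s)\to\cF_*$ along the first, then for every $j$
\[
\limsup\cF'(s)\le\cF_*-\tfrac14D_j+C2^{-j/4}.
\]
\end{lemma}

\begin{proof}
We cut the first theory into cells of side $L$ and reassemble them into a trial state for the second. We keep $j$ fixed, pass to the limit along both sequences, let a threshold $A$ tend to infinity, and finally let $L\to\infty$.

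\emph{Step 1: the energy of the first theory.}
Let $\rho$ be the spectral measure of $\varphi_j$, a measure on $\{|p|\le2^j\}\subset\R^2$. On the sphere we spread the weight of each spin uniformly over the corresponding circle. Pass to a subsequence along which
\[
\rho,\qquad h=\lambda^{-1}H_j,\qquad a=\E\tau\varphi_j^4,\qquad \bar F=\E F(\Phi_j)
\]
converge, and keep these names for the limits. By a diagonal choice we also arrange that $\liminf\E\tau(\varphi_j^4-A^4)_+\ge D_j$ for every $A$.

The spectral measure of $X_j$ tends to $\rho_0=\pi^{-1}(1+p^2)^{-1}1_{|p|\le2^j}\,d^2p$. Denote total masses by $|\rho|$ and $|\rho_0|$. Use $\tau\Phi_j^4\ge\tau\varphi_j^4$ and (Q4) for the quartic term, and (Q1), (Q2) and Fatou's lemma for the quadratic term. Then \eqref{uv} gives
\begin{equation}
\cF_*+C2^{-j/4}\ge h+\tfrac14\big(a-6|\rho_0||\rho|+3|\rho_0|^2\big)+\tfrac12\int q_\infty\,d(\rho-\rho_0)+s\bar F.
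\label{energy}
\end{equation}
In particular $q_\infty$ is integrable with respect to $\rho$, and $\rho(\{0\})=0$.

The Legendre asymptotics $P_l(\cos(r/\sqrt\lambda))-J_0(pr)\to0$, with $J_0$ the Bessel function, show that the covariance of $\varphi_j$ in normal coordinates tends to $\int e^{ip(x-y)}d\rho$. On the torus this holds for coordinates parallel to the axes. By the Bernstein and Sobolev inequalities, every $C^k$ norm of $\varphi_j$ on a set of bounded diameter has a bounded fourth moment.

\emph{Step 2: the trial state.}
Each surface contains disjoint images of the square $[-L/2,L/2]^2$ under maps $\exp_e$, covering a fraction $1-o(1)$ of its area. On the torus we take them parallel to the axes. Let $n$ and $n'$ be the numbers of these cells, so that $n/\lambda$ and $n'/\lambda'$ both tend to $4\pi/L^2$.

Put $\epsilon=L^{-1/2}$. Choose a smooth $\chi$ supported inside the square, with $0\le\chi\le1-2\epsilon$ and $|\nabla\chi|\le\epsilon$, and equal to $1-2\epsilon$ farther than $2/\epsilon$ from the boundary.

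Take $n'$ independent copies of $\Phi_j$ and $n$ copies of the primed surface. For each $i$ and $k$, multiply the symbol on cell $i$ of copy $k$ by $\chi$, and move it to cell $k$ of primed copy $i$. Discard it if $|\varphi_j|>A$ somewhere on the cell. On each primed copy, apply $\cQ$ to the resulting function $\Psi$.

For a fixed pattern of discarded cells, this procedure is a linear map $T$. Multiplication by $\chi$ has norm at most $1-\epsilon$ on $H^1$ of the square, and the charts become isometric. So $T$ is eventually a contraction for the norm whose square is the sum of $\lambda\|\cdot\|_{H^1}^2$ over the copies. This is the norm that defines the free fields. Therefore there is an independent Gaussian field $Y$ such that $TX_j+Y$ has the law of $n$ independent primed free fields. Our trial field is $T\Phi_j+Y$, where $Y$ is sampled independently given the pattern.

Relative entropy is convex, and it decreases under $T$ and under the addition of $Y$. Conditioning on the pattern therefore bounds the entropy of the trial field by $n'H_j$ plus the Shannon entropy of the pattern. A cell is discarded with probability at most $C_{j,L}A^{-4}$, so the latter entropy is $nn'\,o_A(1)$. Thus the entropy divided by $n\lambda'$ is asymptotically at most $h+o_A(1)$.

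\emph{Step 3: the energy of the trial state.}
Averaging over $Y$ turns $V'(T\Phi_j+Y)$ into the same polynomial in $T\Phi_j$, Wick ordered with respect to an independent copy of $TX_j$.

For a function $\psi$, the contraction properties give $\tau(\sigma\cQ\psi)^4\le\tau(\cQ\psi)^4\le\tau\psi^4$. By \eqref{berezin},
\[
\tau(\cQ\psi)^4=\tau\psi^4+o(1)\big(\|\psi\|_4+\|\nabla\psi\|_4\big)^4.
\]
By polarization, the same estimate holds for the associated symmetric 4-linear forms. These determine the Wick polynomial, so we may compute the quartic term with commuting functions. Since $|\varphi_j|\le A$ on a retained cell, this term is asymptotically at most
\[
\tfrac14\big(a-D_j-6|\rho_0||\rho|+3|\rho_0|^2\big)\,L^{-2}\!\int\chi^4+o_A(1).
\]

The cells of one primed copy come from independent, symmetric fields. Hence the cross terms in the quadratic form have zero mean. For a function $\psi$ on one cell,
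\[
\lambda'(\cQ\psi,q'\cQ\psi)\to\frac1{16\pi^3}\int q_\infty|\hat\psi|^2\,d^2p,
\]
uniformly on bounded sets of $C^k$ for large $k$. Indeed, the left side is a Riemann sum by the Legendre asymptotics and (Q2). Its small momenta are controlled by (Q1), and its large momenta by (Q3) and the decay of the coefficients of $\psi$. Discarding changes the expectation by $o_A(1)$, by the fourth moment bounds of Step 1. The quadratic term therefore tends to
\[
\tfrac12\int q_\infty\,d\big(\kappa_L*(\rho-\rho_0)\big)+o_A(1),\qquad\kappa_L=\frac{|\hat\chi|^2}{(2\pi L)^2}.
\]

For the source term, the same computation with $(1+p^2)^{-1}$ in place of $q'$ gives
\[
\E\|Y\|_{H^{-1}}^2\to\int\frac{d^2p}{\pi(1+p^2)^2}-\int\frac{d(\kappa_L*\rho_0)}{1+p^2}+o_A(1)
\]
on each copy. Apart from a fraction $o_L(1)$ of the frames, the test function lies in a region where $\chi=1-2\epsilon$. By \eqref{lip} and \eqref{berezin}, the mean of $F$ thus differs from $\bar F$ by at most $C(\E\|Y\|_{H^{-1}}^2)^{1/2}+o_A(1)+o_L(1)$.

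\emph{Step 4: large cells.}
As $L\to\infty$, the mass of $\kappa_L$ tends to $1$ and its second moment tends to $0$. Also $\kappa_L(k)\le C|k|^{-2}$, because $\int|\nabla\chi|\le CL$. Split the convolution $\kappa_L*q_\infty(p)$ at $|k-p|=|p|/2$. This shows that it tends to $q_\infty(p)$ for $p\ne0$, and that it is bounded by $C_j(1+|\log|p||)$ for $|p|\le2^j$.

By dominated convergence, the quadratic term tends to the one in \eqref{energy}. Moreover $L^{-2}\int\chi^4\to1$, and the limit of $\E\|Y\|_{H^{-1}}^2$ is at most $C4^{-j}$. The Gibbs variational principle bounds $\cF'(s)$ by the entropy plus the energy of the trial state, per copy. Comparison with \eqref{energy} proves the lemma.
\end{proof}

Subsequences of admissible sequences are admissible, and $\cF(s)$ is bounded. Letting $j\to\infty$ in Lemma \ref{lem:transfer} gives $\limsup\cF'(s)\le\liminf\cF(s)$ for any two sequences. This proves Theorem \ref{thm:all}(a). Applying the lemma once more gives
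\begin{equation}
D_j\le C2^{-j/4}.
\label{defect}
\end{equation}

We now prove Theorem \ref{thm:all}(c). Derivatives of convergent concave functions converge wherever the limit is differentiable. Hence $\langle e^{i\varphi(f)}\rangle$ converges for every $f$. By \eqref{weights} the limit is continuous in $f$, so the L\'evy--Fernique theorem gives convergence in law. The limit is Euclidean invariant, because the torus laws with a random frame are.

It remains to show that $\varphi(f)^4$ is uniformly integrable. We may assume $\int|f|\le1$. Jensen's inequality and invariance give
\[
\E(\varphi_j(f)^4-A^4)_+\le\E\tau(\varphi_j^4-A^4)_+.
\]
We also have
\begin{equation}
\E|\varphi(f)-\varphi_j(f)|^4\le C2^{-4j}.
\label{l4}
\end{equation}
For the Gaussian part this follows from $\E\|X-X_j\|_{H^{-1}}^2\le C4^{-j}$. For the drift, move $1-J_{2^j}$ onto the test function, which then has $L^1$ norm $O(2^{-j})$, and use \eqref{apriori}. Now \eqref{defect} and \eqref{l4}, with $j\to\infty$, give uniform integrability. This completes the proof of Theorem \ref{thm:all}.

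\section{Behavior of correlation functions in the disordered phase}

By Theorem \ref{thm:all}, it suffices to prove Theorem \ref{thm:dis} on the torus. We first discretize a torus with $\lambda\ge1$ by a fine square lattice. Let $\omega^2$ be minus the lattice Laplacian, and put $c=\lambda^{-1}\sum_p(1+\omega^2)^{-1}$.

In this section gradients, covariances and convolutions refer to the inner product $u\cdot w=\lambda\tau(uw)$, with norm $|u|$. Define
\[
\cH_r(\phi)=\tfrac12\phi\cdot(\omega^2+r-3c)\phi+\tfrac14\phi^2\cdot\phi^2,\qquad
\qIR=\log\frac{1+\omega^2}{\lambda^{-1}+\omega^2},\qquad\qUV=\log(1+\omega^2).
\]
The lattice action is
\begin{equation}
\cH_t+\tfrac12\phi\cdot\qIR\phi-\tfrac12\phi\cdot\qUV\phi.
\label{lattice}
\end{equation}
Both $\qIR$ and $\qUV$ are nonnegative, and neither is uniformly bounded. We will add them to the ferromagnet $\cH_t$ one at a time. In sections 4.1 and 4.2 all constants are absolute.

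We use three standard tools. Let $\nu\propto e^{-\cH}$ have covariance $G$. A \emph{tilt} of $\nu$ is a measure proportional to $e^{b\cdot\phi}\nu$. We say that $\nu$ has \emph{gap} $g$ if ${\rm Var}\,F\le g^{-1}\langle|\nabla F|^2\rangle$ for all $F$.

\emph{(T1) The Witten form} \cite{Helffer}. For a vector field $\xi(\phi)$, let
\[
\cW(\xi)=\big\langle\|\nabla\xi\|_{\rm HS}^2+\xi\cdot\cH''\xi\big\rangle,\qquad\bar\xi=\langle\xi\rangle.
\]
Then ${\rm Var}\,F=\sup_\xi[2\langle\nabla F\cdot\xi\rangle-\cW(\xi)]$. Taking $F$ linear gives $\cW(\xi)\ge\bar\xi\cdot G^{-1}\bar\xi$.

\emph{(T2) Stochastic localization} \cite{CE}. There is a martingale of probability measures $\nu_u$, $u\ge0$, which starts at $\nu$ and converges to a point mass. Each $\nu_u$ is a tilt of $e^{-u|\phi|^2/2}\nu$. The quadratic variation of $\nu_u(F)$ grows at the rate
\[
|{\rm Cov}_u(F,\phi)|^2\le\|G_u\|\,{\rm Var}_uF.
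\]

\emph{(T3) Gaussian decoupling}, as in \cite{BB}. If $\Xi\ge0$, then $e^{\phi\cdot\Xi\phi/2}\nu$ is a mixture of the tilts $b=\Xi^{1/2}y$, where $y$ is $\Xi^{1/2}\phi$ plus an independent standard Gaussian. Suppose that all tilts of $\nu$ have covariance at most $\Gamma$, and that $\Xi<\Gamma^{-1}$. Then the action of $y$ has Hessian at least $1-\Xi^{1/2}\Gamma\Xi^{1/2}$. The Brascamp--Lieb inequality for $y$ shows that all tilts of $e^{\phi\cdot\Xi\phi/2}\nu$ have covariance at most $(\Gamma^{-1}-\Xi)^{-1}$. For singular $\Xi$, this last statement follows by continuity.

\subsection{The ferromagnetic theory}

For a set $B$ of sites, let $\nu^B_{r,b}\propto e^{-\cH_r+b\cdot\phi}$ be the measure on fields that vanish outside $B$.

\begin{lemma}\label{lem:ferro}
There is $r_0$ such that, for $r\ge r_0$ and all $B$ and $b$, the Witten form of $\nu^B_{r,b}$ satisfies
\[
\cW(\xi)\ge\frac r4\langle|\xi|^2\rangle+\frac1{80}\,\bar\xi\cdot\omega\bar\xi.
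\]
\end{lemma}

\begin{proof}
\emph{Step 1: zero field.}
Let $\Sigma(x)$ be the 2-point function on the whole torus at $b=0$. Put $M=r+3(\Sigma(0)-c)$, and let $-E(x)$ be the connected 4-point function at the points $x,x,x,0$. The Schwinger--Dyson equation and the Lebowitz and first skeleton inequalities \cite{BFS} read
\[
(\omega^2+M)\Sigma=\delta+E,\qquad0\le E\le6\,\Sigma^3*\Sigma.
\]
Let $\varepsilon$ be the $L^1$ norm of $E$. Since $M\hat\Sigma(0)=1+\varepsilon$, we have $M>0$. Thus $\Sigma$ dominates the kernel of $(\omega^2+M)^{-1}$, so $M\ge r-C\log(2+M)$. Consequently $M\ge r-C\log r$.

Next, $\hat\Sigma\le(1+\varepsilon)/(\omega^2+M)$, and the Hausdorff--Young inequality gives $\varepsilon\le C(1+\varepsilon)^4/M^2$. On a fixed lattice, $\varepsilon$ is continuous in $r$ and tends to $0$ as $r\to\infty$. By continuity, $\varepsilon\le C/M^2$ for all $r\ge r_0$. Therefore
\begin{equation}
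\hat\Sigma(p)\le\frac1{m_r+\omega^2/2},\qquad m_r:=r-C_0\log r.
\label{sigma}
\end{equation}
We take $r_0\ge64$ so large that $2C_0\log(2r)\le r/2$ for $r\ge r_0$.

\emph{Step 2: arbitrary field.}
Let $G_r$ be the covariance of $\nu^B_{r,b}$, extended by zero outside $B$. The FKG inequality, the Ding--Song--Sun inequality \cite{DSS} in its $\varphi^4$ form \cite[section 2]{BD}, and the second Griffiths inequality give
\[
0\le G_r(x,y)\le\Sigma(x-y).
\]
For $0\le G\le\Sigma$ and real $u,w$, we have
\[
\tfrac12\Sigma\,(u^2+w^2)-Guw\ge\tfrac14\Sigma\,(u-w)^2,
\]
as one checks at $G=0$ and $G=\Sigma$. Summing over pairs of sites gives the operator inequality $G_r\le\frac12(\hat\Sigma(0)+\hat\Sigma)$. By \eqref{sigma}, as forms on functions supported in $B$,
\begin{equation}
G_r^{-1}\ge m_r+\tfrac1{10}\min(r,\omega^2).
\label{direct}
\end{equation}

We improve this at large momenta. We claim that for all $n\ge0$ and $r\ge r_0$,
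\[
G_r^{-1}\ge r-2C_0\log r+\frac1{40}\sum_{k<n}\Big(\frac34\Big)^k\min(2^kr,\omega^2).
\]
The case $n=0$ follows from \eqref{direct}. For the induction step, apply the claim at $2r$ and then (T3) with $\Xi=r$. Add $3/4$ of the resulting bound to $1/4$ of \eqref{direct}, and use $\frac32\log2r+\frac14\log r\le2\log r$.

If $2^kr\le\omega^2<2^{k+1}r$, the $k$th term of the sum is at least $\omega$. If $\omega^2<r$, the first term is at least $\omega-1$. Hence
\begin{equation}
G_r^{-1}\ge\frac r2+\frac\omega{40}.
\label{cov}
\end{equation}

\emph{Step 3: the gap.}
This part follows the idea of \cite{BD}. By (T2) and \eqref{direct},
\[
\frac{d}{du}\E\,{\rm Var}_uF\ge-\frac{\E\,{\rm Var}_uF}{m_{r+u}}.
\]
For large $u$, convexity gives $\nu_u$ the gap $r+u-3c$. Letting $u\to\infty$, we find that $\nu^B_{r,b}$ has gap at least
\[
r\exp\Big[-\int_r^\infty\Big(\frac1{m_u}-\frac1u\Big)du\Big]\ge\frac r2,
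\]
after increasing $r_0$.

We need this bound for all vector fields, not only for gradients. The operator of $\cW$ has compact resolvent, because the potential is quartic. The off-diagonal entries of $\cH_r''$ are nonpositive, so taking absolute values of the components of $\xi$ does not increase $\cW$. There is thus a ground state $\xi_0\ne0$ with nonnegative components. Let $g_0$ be its eigenvalue.

The function $F_0=\nabla^*\xi_0$ has mean zero and satisfies $\nabla^*\nabla F_0=g_0F_0$. It is nonzero, since $\langle F_0\,(1\cdot\phi)\rangle=1\cdot\bar\xi_0>0$. Therefore $g_0\ge r/2$. Averaging the bound $\cW(\xi)\ge\frac r2\langle|\xi|^2\rangle$ with the one given by (T1) and \eqref{cov} proves the lemma.
\end{proof}

\subsection{Adding the anomaly}

\begin{lemma}\label{lem:anomaly}
For $t\ge t_0$, the measure with action \eqref{lattice} has covariance at most $(t/16+\qIR)^{-1}$. Moreover, every $F$ with $|\nabla F|\le1$ satisfies
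\[
\log\big\langle e^{\theta(F-\langle F\rangle)}\big\rangle\le C\theta^2\qquad(\theta\in\R).
\]
\end{lemma}

\begin{proof}
We first add $\qIR$. Let $\tilde\nu_{r,b}$ have the action $\cH_r+\frac12\phi\cdot\qIR\phi-b\cdot\phi$.

Choose a real function $\chi$, supported in a unit square, whose lattice translates $\chi_z$ satisfy $\sum_z\chi_z^2=1$ and $\sum_z|\nabla\chi_z(x)|^2\le C$ at each site $x$. Let $B_z$ be the translated squares. Localizing a Fourier multiplier by the $\chi_z$ convolves it with a symmetric probability measure under which $\omega^2$ has bounded mean. Since
\[
\omega^2(p+k)+\omega^2(p-k)\le2\omega^2(p)+2\omega^2(k),\qquad\omega(p+k)\ge\omega(p)-\omega(k),
\]
we get
\begin{equation}
\sum_z\chi_z\,\omega^2\chi_z\le\omega^2+C,\qquad\sum_z\chi_z\,\omega\,\chi_z\ge\omega-C.
\label{IMS}
\end{equation}

Although $\qIR$ is not uniformly bounded, $\lambda^{-1}\sum_p\qIR^2\le C$. The Hilbert--Schmidt bound then shows that its restriction to $B_z$ has norm at most an absolute constant $\beta$. Condition $\tilde\nu_{r,b}$ on the field outside $B_z$. By (T3) with $\Xi=\beta-1_{B_z}\qIR1_{B_z}$, the conditional law is a mixture of measures $\nu^{B_z}_{r+\beta,b'}$. All of them have the Hessian $\cH''_{r+\beta}$ restricted to $B_z$.

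By \eqref{IMS}, the Witten form of $\tilde\nu_{r,b}$ satisfies
\[
\cW(\xi)\ge\sum_z\Big\langle\|\nabla_{B_z}(\chi_z\xi)\|_{\rm HS}^2+\chi_z\xi\cdot\cH''_{r+\beta}\chi_z\xi\Big\rangle-(C+\beta)\langle|\xi|^2\rangle+\langle\xi\cdot\qIR\xi\rangle,
\]
where $\nabla_{B_z}$ differentiates only the variables in $B_z$. The $z$th term is linear in the measure. We can therefore apply Lemma \ref{lem:ferro} to each component of the mixture. Jensen's inequality and \eqref{IMS} give, for all sufficiently large $r$,
\[
\cW(\xi)\ge\frac r8\langle|\xi|^2\rangle+\bar\xi\cdot\Big(\frac\omega{80}+\qIR\Big)\bar\xi.
\]
Here $\qIR$ was kept whole, and only its positivity was used. By (T1), $\tilde\nu_{r,b}$ has gap $r/8$ and covariance at most
\[
\Gamma_r=\big(r/8+\omega/80+\qIR\big)^{-1}.
\]
If $|\nabla F|\le1$, the martingale in (T2) started from $\tilde\nu_{t,b}$ has total quadratic variation at most $\int_t^\infty(8/r)^2dr=64/t$. So the exponential bound of the lemma holds for every $\tilde\nu_{t,b}$.

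We now add $\qUV$. Choose $t_0$ so that $\qUV\le\frac12(t_0/8+\omega/80)$ for all $\omega$, and apply (T3) with $\Xi=\qUV$. The covariance is at most $(\Gamma_t^{-1}-\qUV)^{-1}\le(t/16+\qIR)^{-1}$.

The action of the mixing variable $y$ has Hessian at least $1/2$, so $y$ has Gaussian concentration. The conditional mean of $F$ has $y$-gradient $\qUV^{1/2}{\rm Cov}_y(F,\phi)$, whose norm is at most $({\rm Var}_yF)^{1/2}\le(8/t)^{1/2}$. Combining the concentration of $y$ with that of each $\tilde\nu_{t,b}$ completes the proof.
\end{proof}

\subsection{Convergence and long-distance behavior}

At fixed $\lambda$, the lattice measures and the measures with Fourier cutoff $\Lambda$ converge to the same continuum measure, with densities converging in $L^2$ of the free field. This is the standard finite-volume construction \cite{GRS,Simon}. The additional Wick ordered quadratic term does not affect it. That term converges in $L^2$ because $q/(1+p^2)$ is square summable. Its exponential has the required uniform moments because $1+\omega^2+8q\ge\frac12(1+\omega^2)$ for large $t$.

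Lemma \ref{lem:anomaly} thus holds on the continuum torus. Since $\Lambda$ may grow arbitrarily fast in an admissible sequence, Theorem \ref{thm:all} also applies to continuum tori.

By \eqref{lip}, the function $\lambda F$ has Lipschitz constant $C\sqrt\lambda$ for the norm $|\cdot|$. Lemma \ref{lem:anomaly} and Jensen's inequality give
\[
|\cF(s)-\cF(0)-s\langle F\rangle|\le Cs^2
\]
uniformly in $\lambda$. Hence $\cF_\infty$ is differentiable at $s=0$, and Theorem \ref{thm:all}(c) applies.

The covariance bound of Lemma \ref{lem:anomaly} gives the upper bound in \eqref{prop}. The factor $4\pi$ comes from $u\cdot w=(4\pi)^{-1}\int uw$. For the lower bound, apply the Cram\'er--Rao inequality $G\ge\langle\cH''\rangle^{-1}$ on a torus with Fourier cutoff. There
\[
\langle\cH''\rangle=1+P^2+q+3\big(\langle\tau\Phi^2\rangle-c\big),
\]
and the last term is bounded by \eqref{weights}. Both limiting bounds are radial, so they survive the average over frames.

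\subsection{Non-Gaussianity}

We work on a torus with Fourier cutoff, at $s=0$ and in a fixed frame. Let $g$ be the periodization of a real function with Fourier transform in $C_c^\infty(\R^2\setminus\{0\})$. Integration by parts in the direction $g$ gives
\begin{equation}
\Big\langle\sin\varphi(f)\,\big[\varphi\big((1+P^2+q)g\big)+\wick{\varphi^3}(g)\big]\Big\rangle=4\pi\langle\cos\varphi(f)\rangle\int fg.
\label{SD}
\end{equation}
Let $\eta_\epsilon$ be a smooth, compactly supported radial mollifier, with $\eta_0=\delta$. Put
\[
Z_\epsilon=\big\langle\sin\varphi(f)\,\wick{(\eta_\epsilon*\varphi)^3}(g)\big\rangle,
\]
Wick ordered with respect to $\eta_\epsilon*X$. Define $Z_{\epsilon,j}$ in the same way with $\varphi_j$ and $X_j$.

We pass from $j+1$ to $j$ as in \eqref{tele}. Changing the argument of the sine costs $C(j+1)^{3/2}2^{-j}$, by \eqref{l4} and H\"older's inequality. Replacing $v_{j+1}$ by $v_j$ in the cube costs $C(j+1)2^{-j}$. The new shell of $X$ then averages out exactly. Thus $|Z_\epsilon-Z_{\epsilon,j}|\le C2^{-j/2}$, uniformly in $\epsilon\ge0$.

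Bernstein's inequality gives $|Z_{\epsilon,j}-Z_{0,j}|\le C_j\epsilon$. So $Z_\epsilon\to Z_0$ uniformly along the sequence. After averaging over frames, \eqref{SD} therefore holds for the limiting field, with the cubic term understood as $\lim_{\epsilon\to0}Z_\epsilon$.

Suppose that the limit is Gaussian, with covariance $G$. Multiply \eqref{SD} by $e^{\int fGf/2}$. The regularized cubic term becomes $-\int g\,(\eta_\epsilon*Gf)^3$ plus a term linear in $f$. All other terms are linear in $f$. Comparing $f$ with $2f$ gives $\int g\,(Gf)^3=0$ for all admissible $g$.

By \eqref{prop}, $Gf$ is bounded and square integrable, so $(Gf)^3$ is integrable. It follows that $Gf=0$ for all $f$, which contradicts the lower bound in \eqref{prop}. This completes the proof of Theorem \ref{thm:dis}.

\section{Conclusion and discussion}

We have proved that, for $1\ll\lambda\ll N$, the three parameters $N$, $\mu^2$ and $\lambda$ enter the limiting free energy only through $t$. This is a precise form of the universality proposed in \cite{HT,HTY}. Because it holds for all $t$, every singularity of the limiting free energy lies at a value of $t$ that does not depend on how the limit is taken. For $t\ge t_0$ the correlation functions converge to those of an interacting theory, whose formal action is
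\[
\frac1{4\pi}\int d^2x\,\Big[\frac12\varphi\big(-\nabla^2+t-\log(-\nabla^2)\big)\varphi+\frac14\wick{\varphi^4}\Big],
\]
with Wick ordering at unit mass.

At short distances the 2-point function is $-2\log|x-y|+O(1)$ for every $t$. A power law such as the one fitted in \cite{HTY} therefore cannot be the short-distance behavior in this limit. At long distances and for $t\ge t_0$, the one-loop logarithm of \cite{CMS} is the exact leading term of the inverse propagator.

Several questions remain. For $t<t_0$ we have proved convergence of the correlation functions only where $\cF_\infty$ is differentiable in the sources. We have not computed $t_0$, or shown that a transition to a striped phase \cite{GS} occurs. Convergence of moments above the fourth is not established. Our limit also differs from the simulations of \cite{HTY}, where $\lambda$ is of order one. Finally, when $\lambda$ is comparable to $N$ the noncommutativity survives. Lemma \ref{lem:transfer} then no longer reduces the model to a commutative one.

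\appendix
\section*{Appendix: Berezin symbol and nonplanar tadpole}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The adjoint of the Berezin symbol is
\[
\cQ\psi=N\int\frac{d\Omega}{4\pi}\,\psi(\Omega)\,|\Omega\rangle\langle\Omega|.
\]
Both $\sigma$ and $\cQ$ commute with rotations, are positive and unital, and preserve $\tau$. They are therefore contractions in every $L^r$, by the Berezin--Lieb inequalities \cite{Berezin,Lieb}.

The map $\sigma\cQ$ is the average with kernel $N\cos^{2N-2}(\vartheta/2)$, where $\vartheta$ is the angular distance. Its mean displacement is $O(\sqrt{\lambda/N})$, which gives \eqref{berezin}. Its eigenvalue on spin $l$ is $\prod_{i=1}^l\frac{N-i}{N+i}\ge1-p^2\lambda/N$.

To define $J_K$, average over $SO(3)$ with the Jackson density, proportional to
\[
\big[\sin(k\vartheta/2)/\sin(\vartheta/2)\big]^6,\qquad k=\lceil K\sqrt\lambda/4\rceil,
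\]
where $\vartheta$ is now the angle of rotation. This density is a combination of characters with $l\le3(k-1)$, and its mean angle is $O(1/k)$. The properties stated in section 2 follow. On the torus we use a product of two one-dimensional Jackson kernels.

We turn to Lemma \ref{lem:q}. On spin $l$, the nonplanar tadpole is \cite{CMS}
\[
I(l)=\sum_{l'<N}\frac{2l'+1}{l'(l'+1)+\lambda}\,w_{ll'},\qquad
w_{ll'}=(-1)^{l+l'+N-1}N\begin{Bmatrix}\alpha&\alpha&l\\\alpha&\alpha&l'\end{Bmatrix},\qquad\alpha=\frac{N-1}2.
\]
The planar tadpole $c$ is the same sum with $w_{ll'}$ replaced by $1$, so $c=\log(N^2/\lambda)+o(1)$. Since $w_{ll'}$ is an eigenvalue of a positive unital map, $|w_{ll'}|\le1$. Racah's formula and the orthogonality relation \cite{VMK} read
\begin{gather}
w_{ll'}=\sum_{k=0}^{\min(l,l')}\frac{(-1)^k}{(k!)^2\,\Pi_k(N)}\frac{(l+k)!}{(l-k)!}\frac{(l'+k)!}{(l'-k)!},\qquad\Pi_k(n)=\prod_{i=1}^k(n^2-i^2),\label{racah}\\
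\sum_{l<N}(2l+1)\,w_{ll'}w_{ll''}=\frac{N^2}{2l'+1}\,\delta_{l'l''}.\label{orth}
\end{gather}

Let $u=l(l+1)l'(l'+1)/(N^2-1)$. If $u\le1$, then $\min(l,l')^2<N$. The terms of \eqref{racah} with $k\ge1$ then alternate and decrease in size, starting with $-u$. Hence in all cases
\begin{equation}
0\le1-w_{ll'}\le2\min(1,u).
\label{w}
\end{equation}
This proves (Q4).

For $k\ge1$ we have
\[
\Pi_k(n+1)-\Pi_k(n)=k\,\frac{2n+1}{n(n+1)}\frac{(n+k)!}{(n-k)!},
\]
where the right side is zero for $n<k$. Summing \eqref{racah} over $l'$ therefore telescopes. With $P_l$ the Legendre polynomial and $h_l=\sum_{i=1}^l1/i$, we obtain
\begin{equation}
\sum_{l'=1}^{N-1}\frac{2l'+1}{l'(l'+1)}(1-w_{ll'})
=\sum_{k=1}^l\frac{(-1)^{k+1}(l+k)!}{k\,(k!)^2(l-k)!}
=\int_0^1\frac{1-P_l(1-2x)}x\,dx=2h_l.
\label{harmonic}
\end{equation}
The large-$N$ form of this identity is in \cite{CMS}. Such sums also arise in the curvature of Zeitlin's model \cite{LMP}, and we claim no novelty for it.

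Subtract $c-I(l)$ from \eqref{harmonic}, and use $1-w_{ll'}\le2\sqrt u$. With $\Theta=N/\lambda$, this gives
\[
0\le2h_l-\big(c-I(l)\big)\le\frac{Cp\sqrt\lambda}N\sum_{l'\ge1}\frac\lambda{l'^2+\lambda}\le\frac{Cp}\Theta.
\]
By \eqref{limit} and \eqref{V},
\[
q=t-1+\log\lambda+2\gamma_E-(c-I)+o(1).
\]
The asymptotics of $h_l$ now give (Q1) and (Q2).

For (Q3), the modes with $p\le\Theta$ are controlled by (Q1). For $p>\Theta$ we use $q=I-2\log\Theta+O(1)$, so that $|q|\le|I|+2\log p+C$. By \eqref{orth},
\[
\frac1\lambda\sum_l(2l+1)I(l)^2=\frac{N^2}\lambda\sum_{l'}\frac{2l'+1}{(l'(l'+1)+\lambda)^2}\le C\Theta^2.
\]
The contribution of $I$ to (Q3) from these modes is thus at most $C\Theta^2/\max(K,\Theta)^4\le C/(1+K)$. The logarithm obeys the same bound. This proves Lemma \ref{lem:q}.

\end{document}
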